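\documentclass[11pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[leqno]{amsmath}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\dichi}{\vec{\chi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\Proofof}[1]{\noindent{\bf Proof of Theorem \ref{#1}.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\title{Digraphs of girth $t$ with all induced directed cycles of length $t$ have unbounded dichromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is \emph{$t$-chordal} if each of its induced directed cycles has length $t$. Aboulker, Bousquet, and de Verclos (for $t=3$) and Carbonero, Hompe, Moore, and Spirkl (for all $t\ge 3$) constructed $t$-chordal digraphs with clique number at most $3$ and arbitrarily large dichromatic number. We strengthen their results from small clique number to optimal girth. For all $t\ge 3$ and all $g$, we construct $t$-chordal digraphs with arbitrarily large dichromatic number, and even fractional dichromatic number, in which every cycle of length at most $g$ in the underlying graph is a directed $t$-cycle. We show that no stronger local condition is possible, and thereby determine exactly which subdigraphs are unavoidable in $t$-chordal digraphs of large dichromatic number. We also show that, for $g\ge 2t$, every $t$-chordal digraph satisfying this condition has an acyclic set of linear size.
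\end{abstract}

\section{Introduction and preliminaries}

All graphs and digraphs are finite. Unless we say otherwise, a digraph is an orientation of a simple graph, called its \emph{underlying graph}. The \emph{cycles}, \emph{girth}, and \emph{clique number} of a digraph are those of its underlying graph, so a cycle need not be directed. We write $[k]=\{1,\dots,k\}$.

A set $X$ of vertices of a digraph $D$ is \emph{acyclic} if $D[X]$ has no directed cycle. The \emph{dichromatic number} $\dichi(D)$, introduced in \cite{nl}, is the least number of acyclic sets that cover $V(D)$. The \emph{fractional dichromatic number} $\dichi_f(D)$ (see \cite{mw}) is the largest total weight of a function $w:V(D)\to\mathbb{R}_{\ge 0}$ that gives every acyclic set weight at most $1$. Clearly $\dichi_f(D)\le\dichi(D)$. For $t\ge 3$, we say that $D$ is \emph{$t$-chordal} if every induced directed cycle of $D$ has length $t$.

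In \cite{chms1}, Carbonero, Hompe, Moore, and Spirkl asked whether the dichromatic number of a $t$-chordal digraph is bounded in terms of its clique number. Aboulker, Bousquet, and de Verclos \cite{abv} showed that it is not when $t=3$, even if transitive triangles are forbidden. The authors of the question then settled every $t$ in \cite{chms2}: there are $t$-chordal digraphs of arbitrarily large dichromatic number with clique number at most $3$, and at most $2$ if $t>3$.

Both constructions give common neighbors to whole independent sets, and so they contain many $4$-cycles. The edges of these dense pieces supply the chords of long directed cycles. On the other hand, there are digraphs of large girth and large dichromatic number \cite{hm}, in analogy with the theorem of Erd\H{o}s \cite{erdos}, but then all induced directed cycles are long. Our main result is that $t$-chordality is compatible with having no short cycles other than directed $t$-cycles:

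\begin{thm}\label{main1}
For all integers $t,g\ge 3$ and $N\ge 1$, there is a $t$-chordal digraph $D$ with $\dichi(D)\ge\dichi_f(D)\ge N$ in which every cycle of length at most $g$ is a directed cycle of length $t$.
\end{thm}

For $g\ge t$ and $N\ge 2$, these digraphs have girth exactly $t$. This is optimal, since a $t$-chordal digraph of larger girth is acyclic. Taking $g=3$ recovers the two results above.

In fact, the entire local structure in Theorem \ref{main1} is optimal. Let us call a digraph a \emph{$t$-cactus} if all of its cycles are directed cycles of length $t$. In Theorem \ref{main1}, every subdigraph with at most $g$ vertices is a $t$-cactus, and we show that no $t$-cactus can be avoided:

\begin{thm}\label{main2}
Let $t,s\ge 3$, and let $\mathcal{F}$ be a finite set of digraphs. The following are equivalent:
\begin{enumerate}
\item[(i)] some member of $\mathcal{F}$ is a $t$-cactus;
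\item[(ii)] the $t$-chordal digraphs with no subdigraph in $\mathcal{F}$ have bounded dichromatic number;
\item[(iii)] the $t$-chordal digraphs with no induced subdigraph in $\mathcal{F}$, and with no $K_{s,s}$ subgraph in their underlying graph, have bounded dichromatic number.
\end{enumerate}
\end{thm}

We do not know whether excluding $K_{s,s}$ in (iii) can be replaced by bounding the clique number. When $\mathcal{F}$ consists of an oriented tree, this is the $t$-chordal case of a conjecture of Aboulker, Charbit, and Naserasr \cite{acn}; the directed path with $t$ vertices is treated in \cite{chms2}.

Theorem \ref{main1} gives a weighting of the vertices in which every acyclic set is light. One might hope to do without the weights and make every acyclic set small. This is impossible:

\begin{thm}\label{main3}
There is an absolute constant $c>0$ with the following property. If $t\ge 3$ and $D$ is a $t$-chordal digraph in which every edge lies in at most one directed $t$-cycle, then $D$ has an acyclic set of size at least $c|V(D)|$.
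\end{thm}

The hypothesis holds for all digraphs as in Theorem \ref{main1} with $g\ge 2t$, and for all of their induced subdigraphs. For undirected graphs, a similar separation between the fractional chromatic number and the size of independent sets was found by Dvo\v{r}\'ak, Ossona de Mendez, and Wu \cite{dow}.

We prove Theorems \ref{main1}, \ref{main2}, and \ref{main3} in Sections \ref{sec:construction}, \ref{sec:cactus}, and \ref{sec:acyclic}, respectively.

\section{The construction}\label{sec:construction}

Our construction is based on the augmented trees of Alon, Kostochka, Reiniger, West, and Zhu \cite{akrwz}, who used them to build hypergraphs of large girth and chromatic number, with one hyperedge for each leaf. To control induced directed cycles, we use induction on $t$. We place a copy of a structure for $t$ at each internal node of the tree, and lengthen its $t$-cycles by sending one edge of each on a detour through a vertex lower in the tree. Each subtree can be entered from the copy directly above it through only one vertex. This lets us project directed cycles of the new digraph to directed cycles of the old one.

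In this section, auxiliary graphs and digraphs may have parallel edges, which form cycles of length two. We will repeatedly use the following fact:
\begin{quote}
$(*)$\quad If a closed walk traverses some edge exactly once, then there is a cycle whose length is at most that of the walk.
\end{quote}

Let $\mathbf{d}=(d_1,d_2,\dots)$ be a sequence of positive integers. A \emph{$\mathbf{d}$-tree} is a rooted tree with at least one edge and with all leaves at the same depth, in which every node of height $h\ge 1$ has exactly $d_h$ children. Here leaves have height $0$. An \emph{$r$-augmented $\mathbf{d}$-tree} is obtained from a $\mathbf{d}$-tree by adding, for each leaf, $r$ \emph{augmenting edges} from that leaf to proper ancestors of it. It is \emph{balanced} if, for every internal node $x$, the subtrees rooted at the children of $x$ all send the same number of augmenting edges to $x$.

The next lemma is a variant of the main construction of \cite{akrwz}, where $\mathbf{d}$ is constant. We need $\mathbf{d}$ to grow, and we need balance, so we repeat their double induction in this setting.

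\begin{lemma}\label{lem:tree}
For every $\mathbf{d}$ and all $r\ge 1$ and $g\ge 2$, there is a balanced $r$-augmented $\mathbf{d}$-tree of girth at least $g$.
\end{lemma}
\Proof We use induction on $g$, and for fixed $g$ on $r$, proving the statement for all $\mathbf{d}$ at once. If $g=2$, take a tree of height one and add $r$ edges from each leaf to the root. So let $g\ge 3$.

Suppose that $r=1$. Let $A'$ be a balanced $d_1$-augmented $(d_2,d_3,\dots)$-tree of girth at least $g-1$. Give each leaf of $A'$ exactly $d_1$ children, and move its augmenting edges to these children, one to each. The result is a balanced $1$-augmented $\mathbf{d}$-tree. As a graph, it is $A'$ with every augmenting edge subdivided once. Every cycle of $A'$ uses an augmenting edge, so the girth is now at least $g$.

Suppose that $r\ge 2$. Let $A_1$ be a balanced $1$-augmented $\mathbf{d}$-tree of girth at least $g$, say of height $h$. Let $A_2$ be a balanced $(r-1)$-augmented $(d_1d_2\cdots d_h,\,d_{h+1},\,d_{h+2},\dots)$-tree of girth at least $g$. Since $g\ge 3$, no augmenting edge of $A_2$ ends at height one. For each node $x$ of height one in $A_2$, replace the edges from $x$ to its children by a copy of $A_1$ whose root is $x$ and whose leaves are those children. This gives an $r$-augmented $\mathbf{d}$-tree. It is balanced, since each internal node receives augmenting edges either only from a copy of $A_1$ or only from $A_2$.

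A cycle within one copy of $A_1$ has length at least $g$. Any other cycle uses an edge $e$ that lies in no copy of $A_1$. Contracting the internal nodes of each copy to its root turns this cycle into a closed walk of $A_2$ that is no longer and that traverses $e$ exactly once. By $(*)$, the cycle has length at least $g$. \bbox

We now set up the induction on $t$. For $t\ge 1$, a \emph{$t$-system} $H$ consists of a finite vertex set $V(H)$ and a finite family of \emph{tuples}, each a sequence $e=(e_1,\dots,e_t)$ of $t$ distinct vertices. Repeated sequences are allowed and count as different tuples. The \emph{incidence graph} $I(H)$ is the bipartite graph joining each tuple to its $t$ vertices.

The digraph $D(H)$ has vertex set $V(H)$. For each tuple $e$, it has the edges $e_1e_2,\dots,e_{t-1}e_t$ and the \emph{closing edge} $e_te_1$. Edges from different tuples are regarded as different, and for $t=1$ the closing edge is a loop. Directed cycles of $D(H)$ may thus have length one or two. We say that $H$ is \emph{guarded} if, for every directed cycle $C$ of $D(H)$, there is a tuple $e$ such that $C$ contains all vertices of $e$ and uses the closing edge of $e$.

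An \emph{$m$-star} is a set of $m$ tuples with the same last vertex, called its \emph{center}. A tuple \emph{lies in} a set $X$ if all of its vertices belong to $X$. An $m$-star is \emph{$(X,\delta)$-deficient} if its center is in $X$ but fewer than $\delta m$ of its tuples lie in $X$.

Theorem \ref{main1} will follow quickly from the next lemma. It is essential that $\delta$ does not depend on $m$, $g$, or $\eta$.

\begin{lemma}\label{lem:key}
For every integer $t\ge 1$ and every $\eps\in(0,1)$, there are $\delta\in(0,1]$ and an integer $M\ge 1$ with the following property. For all integers $m\ge M$ and $g\ge 2$ and every $\eta>0$, there is a guarded $t$-system $H$, with a partition $\mathcal{S}$ of its tuples into $m$-stars, such that:
\begin{itemize}
\item $I(H)$ has no cycle of length less than $g$;
\item $1\le |V(H)|\le\eta|\mathcal{S}|$; and
\item for every $X\subseteq V(H)$, at most $\eps|\mathcal{S}|$ members of $\mathcal{S}$ are $(X,\delta)$-deficient.
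\end{itemize}
\end{lemma}
\Proof We use induction on $t$. For $t=1$, let $\delta=M=1$, and take a single vertex $v$ with $\lceil 1/\eta\rceil$ stars, each consisting of $m$ copies of the tuple $(v)$. Then $I(H)$ is a tree, no star is deficient, and every directed cycle is a closing edge.

Suppose that the lemma holds for $t$. We prove it for $t+1$ and a given $\eps$. Let $\gamma=\eps/12$, let $\delta'$ and $M'$ be the constants for $t$ and $\gamma$, and put
\[
\delta=\gamma\delta'/2,\qquad M=\lceil 2/(\gamma\delta)\rceil .
\]
Let $m\ge M$, $g$, and $\eta$ be given, and put $\beta=\min(\gamma^2,\eta/2)$.

\medskip
\noindent\emph{The tree.}
Let $n_0=1$. For $h=1,2,\dots$ in turn, put $m_h=\max(M',4mn_{h-1})$. Apply the inductive hypothesis with $\gamma,m_h,g,2^{-h}\beta$ in place of $\eps,m,g,\eta$. We obtain a guarded $t$-system $B_h$ whose tuples are partitioned into $m_h$-stars. Let $d_h$ be the number of these stars, and let $n_h=d_hn_{h-1}$.

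By Lemma \ref{lem:tree}, there is a balanced $2m$-augmented $(d_1,d_2,\dots)$-tree $A$ of girth at least $2g$. Let $n$ be its number of leaves. The subtree rooted at a node of height $h$ has $n_h$ leaves.

For each internal node $x$, of height $h$ say, take a new copy $B_x$ of $B_h$, and assign its $d_h$ stars bijectively to the children of $x$. We call these the \emph{old stars}. Let $V$ be the disjoint union of the sets $V(B_x)$. There are $n/n_h$ nodes of height $h$, and $|V(B_h)|\le 2^{-h}\beta d_h\le 2^{-h}\beta n_h$. Hence
\begin{equation}\label{eq:size}
1\le |V|\le\beta n .
\end{equation}

Since $A$ has no parallel edges, the augmenting edges at a leaf $\ell$ go to $2m$ distinct ancestors. Call them $x_1(\ell),\dots,x_{2m}(\ell)$, in order of increasing height. Let $S_j(\ell)$ be the old star assigned to the child of $x_j(\ell)$ whose subtree contains $\ell$. Thus $S_j(\ell)$ is a star of $B_{x_j(\ell)}$.

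\medskip
\noindent\emph{The new stars.}
Independently for each leaf $\ell$, make the following random choices.
\begin{itemize}
\item Choose $i(\ell)\in[m]$ uniformly, and let $b(\ell)$ be the center of $S_{i(\ell)}(\ell)$.
\item For each $j$ with $i(\ell)<j\le i(\ell)+m$, independently choose a tuple $e^j(\ell)\in S_j(\ell)$ uniformly.
\end{itemize}
Let $T(\ell)$ be the set of the $m$ sequences obtained by appending $b(\ell)$ to the tuples $e^j(\ell)$. The vertex $b(\ell)$ lies in a different copy from each of these tuples, so $T(\ell)$ is an $m$-star of tuples of length $t+1$, with center $b(\ell)$.

Fix $X\subseteq V$. We bound the expected number of leaves $\ell$ for which $T(\ell)$ is $(X,\delta)$-deficient. Call an old star \emph{poor} if it is $(X,\delta')$-deficient, and \emph{rich} if at least a $\delta'$-fraction of its tuples lie in $X$. For a leaf $\ell$, let $R(\ell)$ be the set of $j\in[m]$ such that $S_j(\ell)$ is rich. Let $R'(\ell)$ consist of the $\lceil\gamma m\rceil$ largest elements of $R(\ell)$, or of all its elements if there are fewer. If $T(\ell)$ is $(X,\delta)$-deficient, then $b(\ell)\in X$, so $S_{i(\ell)}(\ell)$ is poor or rich. This leaves three cases.

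First, $S_{i(\ell)}(\ell)$ may be poor. At most a $\gamma$-fraction of the stars of each $B_x$ are poor. Since $A$ is balanced, at most a $\gamma$-fraction of the pairs $(\ell,j)$ with $x_j(\ell)=x$ have $S_j(\ell)$ poor. Summing over $x$, at most $2\gamma mn$ pairs $(\ell,j)$ have $S_j(\ell)$ poor. So the expected number of leaves in this case is at most $2\gamma n$.

Second, we may have $i(\ell)\in R'(\ell)$. Since $\gamma m\ge 1$, this has probability at most $\lceil\gamma m\rceil/m\le 2\gamma$ for each leaf.

Third, we may have $i(\ell)\in R(\ell)\setminus R'(\ell)$. Condition on such a value $i$ of $i(\ell)$. Then $S_j(\ell)$ is rich for at least $\gamma m$ indices $j$ with $i<j\le i+m$. Let $Z$ be the number of tuples $e^j(\ell)$ that lie in $X$. This is a sum of independent indicator variables, with mean $\mu\ge\gamma\delta'm=2\delta m$ and variance at most $\mu$. If $T(\ell)$ is $(X,\delta)$-deficient, then $Z<\delta m\le\mu/2$. By Chebyshev's inequality, this has probability at most $4/\mu\le 2/(\delta m)\le\gamma$.

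Thus the expected number of $(X,\delta)$-deficient stars $T(\ell)$ is at most $5\gamma n$. Whether $T(\ell)$ is deficient depends only on the choices made at $\ell$. Hoeffding's inequality \cite{hoeffding} says that a sum of $n$ independent indicator variables exceeds its mean by $\gamma n$ or more with probability at most $\exp(-2\gamma^2n)$. By (\ref{eq:size}) we have $1\le|V|\le\gamma^2n$. So the probability that, for some $X\subseteq V$, more than $6\gamma n$ of the stars $T(\ell)$ are $(X,\delta)$-deficient is at most
\[
2^{|V|}\exp(-2\gamma^2n)\le\exp(-\gamma^2n)\le\exp(-1)<1/2 .
\]

Say that a leaf $\ell$ \emph{clashes} if some tuple chosen by $\ell$ is also chosen by another leaf. A tuple of $B_x$, where $x$ has height $h$, can be chosen only by the $n_{h-1}$ leaves in the subtree of one particular child of $x$. Each of them chooses it with probability at most $1/m_h$, and $n_{h-1}/m_h\le 1/(4m)$. Conditioning on the $m$ tuples chosen by $\ell$, we see that $\ell$ clashes with probability at most $1/4$. By Markov's inequality, the probability that at least $n/2$ leaves clash is at most $1/2$.

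We may therefore fix the choices so that fewer than $n/2$ leaves clash and, for every $X$, at most $6\gamma n$ of the stars $T(\ell)$ are $(X,\delta)$-deficient. Let $\mathcal{S}$ consist of the stars $T(\ell)$ for the leaves $\ell$ that do not clash. Let $H$ be the $(t+1)$-system on $V$ whose tuples are the members of these stars. Then $|\mathcal{S}|\ge n/2$, so $|V|\le\beta n\le\eta|\mathcal{S}|$ and $6\gamma n\le\eps|\mathcal{S}|$. This proves the second and third bullets. Each old tuple $e$ is extended to at most one tuple of $H$, which we denote by $e^+$.

\medskip
\noindent\emph{The girth.}
Identify each $e^+$ with $e$. Then every edge of $I(H)$ is either an edge of some $I(B_x)$, or a \emph{link} joining some $e^j(\ell)^+$ to $b(\ell)$. A cycle of $I(H)$ without links lies in one $I(B_x)$, and so has length at least $g$.

Now let $C$ be a cycle of $I(H)$ that uses the link at $e^j(\ell)^+$. Map all of $I(B_x)$ to the node $x$, for each $x$. Map the link at each $e^{j'}(\ell')^+$ to the two-edge path of $A$ with vertices $x_{j'}(\ell'),\ell',x_{i(\ell')}(\ell')$. This turns $C$ into a closed walk of $A$ of length at most $2|E(C)|$. Since $j\ne i(\ell)$, the augmenting edge $\ell x_j(\ell)$ occurs in the image of only one link, and so the walk traverses it exactly once. By $(*)$, we have $2|E(C)|\ge 2g$. This proves the first bullet.

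\medskip
\noindent\emph{The system $H$ is guarded.}
For a node $y$, let $U_y$ be the union of the sets $V(B_z)$ over all internal nodes $z$ in the subtree rooted at $y$. Consider a tuple $e^+=(e_1,\dots,e_t,b)$ of $H$, where $e$ belongs to the star of $B_x$ assigned to the child $y$ of $x$. By construction $b\in U_y$, and $e_t$ is the center of that star. The edges of $D(H)$ arising from $e^+$ are the non-closing edges of $e$ in $D(B_x)$, the edge $e_tb$, and the closing edge $be_1$. We deduce the following:
\begin{itemize}
\item every edge of $D(H)$ within $V(B_x)$ is a non-closing edge of $D(B_x)$;
\item every other edge joins $V(B_x)$ and $V(B_z)$ for some $x$ and $z$, one an ancestor of the other;
\item if $y$ is a child of $x$ with assigned star $S$, then every edge from $V(B_x)$ to $U_y$ starts at the center of $S$, and every edge from $U_y$ to $V(B_x)$ is the closing edge of $e^+$ for some $e\in S$.
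\end{itemize}

Let $C$ be a directed cycle of $D(H)$, and let $x$ be a node of maximum height such that $C$ meets $V(B_x)$. An edge with exactly one end in $U_x$ has its other end in $V(B_z)$ for a proper ancestor $z$ of $x$. Hence $V(C)\subseteq U_x$. Moreover, there are no edges between $U_y$ and $U_{y'}$ for distinct children $y,y'$ of $x$. So $C$ consists of non-closing edges of $D(B_x)$ and of \emph{detours}, each of which leaves $V(B_x)$, stays in $U_y$ for a single child $y$ of $x$, and then returns to $V(B_x)$.

A detour through $U_y$ starts at the center of the star $S$ assigned to $y$, and ends with the closing edge of $e^+$ for some $e\in S$. Thus it runs from $e_t$ to $e_1$, and we replace it by the closing edge of $e$ in $D(B_x)$. Doing this for all detours gives a directed cycle $C'$ of $D(B_x)$ with vertex set $V(C)\cap V(B_x)$.

Since $B_x$ is guarded, it has a tuple $e$ such that $C'$ contains all vertices of $e$ and uses the closing edge of $e$. This closing edge must have replaced a detour. Therefore $e^+$ is a tuple of $H$ and $C$ uses its closing edge. In particular, $C$ contains the last vertex of $e^+$ as well as all vertices of $e$. So $H$ is guarded, and the induction is complete. \bbox

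\Proofof{main1} Apply Lemma \ref{lem:key} with $\eps=1/(N+1)$, $m=M$, $\eta=1$, and $2g+1$ in place of $g$. Let $H$ and $\mathcal{S}$ be the result, and let $D=D(H)$. Since $I(H)$ has no $4$-cycle, two tuples share at most one vertex. As $t\ge 3$, it follows that $D$ is an orientation of a simple graph.

Let $C$ be an induced directed cycle of $D$. Since $H$ is guarded, $C$ contains all vertices of some tuple $e$. Since $C$ is induced, it contains the directed $t$-cycle arising from $e$, and hence equals it. So $D$ is $t$-chordal.

Next, let $C$ be a cycle of $D$ of length at most $g$. If all edges of $C$ arise from one tuple, then $C$ is a directed $t$-cycle. Otherwise, divide $C$ into maximal paths whose edges arise from a single tuple. The ends of these paths, alternating with the corresponding tuples, form a closed walk of $I(H)$ of length at most $2g$. This walk visits each of these ends once, arriving from one tuple and leaving to a different one, so it repeats no edge. By $(*)$, this contradicts the girth of $I(H)$.

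Finally, let $w(v)$ be the number of members of $\mathcal{S}$ with center $v$, divided by $\eps|\mathcal{S}|$. The total weight is $1/\eps>N$. If $X$ is acyclic, then no tuple lies in $X$, so every member of $\mathcal{S}$ with center in $X$ is $(X,\delta)$-deficient. Hence $X$ has weight at most $1$, and $\dichi_f(D)\ge N$. \bbox

\section{Excluding a $t$-cactus bounds the dichromatic number}\label{sec:cactus}

In this section, we prove Theorem \ref{main2}. The greedy coloring step is similar to the argument of Gy\'arf\'as and Lehel \cite{gl} for finding hypertrees. The induced statement is an analogue of R\"odl's theorem that graphs with no $K_{s,s}$ subgraph and no induced copy of a fixed tree have bounded chromatic number (see \cite{kr}).

A shortest directed cycle is induced. So a $t$-chordal digraph has no directed cycle of length less than $t$, and therefore all of its directed $t$-cycles are induced. An \emph{$L$-fan} at a vertex $v$ is a set of $L$ directed $t$-cycles, each containing $v$, that are otherwise pairwise disjoint. Its \emph{petals} are the paths obtained from these cycles by deleting $v$.

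\begin{lemma}\label{lem:fan}
For all $t\ge 3$ and $L,s\ge 1$, there is $K$ such that the following holds. Let $D$ be $t$-chordal, and let $Y$ be the set of vertices at which $D$ has an $L$-fan. Then:
\begin{enumerate}
\item[(a)] $\dichi(D\setminus Y)\le L$, and so $\dichi(D[Y])\ge\dichi(D)-L$;
\item[(b)] if the underlying graph of $D$ has no $K_{s,s}$ subgraph, then there is $Y'\subseteq Y$ with $\dichi(D[Y'])\ge(\dichi(D)-L)/K$ such that, for every $v\in Y'$, some $L$-fan of $D$ at $v$ has the property that each vertex of $Y'\setminus\{v\}$ has fewer than $s$ neighbors in the union of its petals.
\end{enumerate}
\end{lemma}
\Proof Color the vertices of $D\setminus Y$ one at a time with $L$ colors, keeping each color class acyclic. Suppose that this fails at $v$. Then each color class, together with $v$, contains an induced directed cycle. This cycle passes through $v$ and has length $t$. These $L$ cycles form an $L$-fan at $v$, although $v\notin Y$. This proves (a).

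For (b), fix an $L$-fan at each $v\in Y$, and let $P_v$ be the set of vertices in its petals. Let $Q_v$ be the set of vertices other than $v$ with at least $s$ neighbors in $P_v$. Any $s$ vertices have at most $s-1$ common neighbors, so
\[
|Q_v|\le\kappa:=(s-1)\binom{L(t-1)}{s}.
\]
Form a graph on $Y$ by joining $u$ and $v$ if $u\in Q_v$ or $v\in Q_u$. All of its subgraphs have average degree at most $2\kappa$, so it has a proper coloring with $K=2\kappa+1$ colors. Some color class $Y'$ satisfies $\dichi(D[Y'])\ge\dichi(D[Y])/K$, and this set is as required. \bbox

\Proofof{main2} A $t$-cactus cannot contain three internally disjoint paths between two vertices. Indeed, all three would be directed, so two would have the same direction and would form a cycle that is not directed. Hence every block of a $t$-cactus is a vertex, an edge, or a directed $t$-cycle. In particular, no orientation of $K_{3,3}$ is a $t$-cactus.

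Suppose that (i) fails. Choose $g\ge 6$ so that every member of $\mathcal{F}$ has at most $g$ vertices. The digraphs of Theorem \ref{main1} contain no member of $\mathcal{F}$ and no orientation of $K_{3,3}$. So (ii) and (iii) both fail.

Now suppose that $F\in\mathcal{F}$ is a $t$-cactus. Add a new vertex with an edge to one vertex in each component of $F$. Then, for every edge $uv$ that lies in no cycle, add a directed path from $v$ to $u$ with $t-2$ new internal vertices. The resulting digraph $F^*$ is connected, contains $F$ as an induced subdigraph, and has only directed $t$-cycles as blocks. So there is a sequence $F_0,\dots,F_q=F^*$, where $F_0$ is a single vertex and $F_{i+1}$ is obtained by adding a directed $t$-cycle that meets $F_i$ in exactly one vertex. Let $p=|V(F^*)|$ and $L=ps$.

To prove (iii), let $D$ be $t$-chordal with no $K_{s,s}$ subgraph in its underlying graph. Put $Y_0=V(D)$, and let $Y_{i+1}$ be the set $Y'$ given by Lemma \ref{lem:fan}(b) for $D[Y_i]$. If $\dichi(D)$ is large enough in terms of $t$, $s$, and $F$, then $Y_q\ne\emptyset$. We claim that $D[Y_{q-i}]$ then contains an induced copy of $F_i$ for each $i\in\{0,\dots,q\}$.

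This is clear for $i=0$. Given such a copy of $F_i$ with $i<q$, let $v$ be the vertex at which the next cycle is to be attached. Take the $L$-fan at $v$ in $D[Y_{q-i-1}]$ given by Lemma \ref{lem:fan}(b). Each other vertex of the copy lies in at most one petal and has neighbors in at most $s-1$ petals. Since $(p-1)s<L$, some petal is disjoint from these vertices and has no edges to or from them. The corresponding cycle is induced, so adding it gives an induced copy of $F_{i+1}$. This proves the claim. Hence $D$ contains $F$ as an induced subdigraph, and (iii) follows.

For (ii), argue in the same way using the set $Y$ of Lemma \ref{lem:fan}(a) in place of $Y'$. We then need only a petal that is disjoint from the copy of $F_i$, and one exists because $L\ge p$. \bbox

\section{Finding an acyclic set of linear size}\label{sec:acyclic}

In this section, we prove Theorem \ref{main3}. Throughout, $D$ is a $t$-chordal digraph in which every edge lies in at most one directed $t$-cycle. For $v\in S\subseteq V(D)$, let $\deg_S(v)$ be the number of directed $t$-cycles of $D[S]$ that contain $v$. The point is that these degrees cannot all be large and roughly equal.

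We use the local lemma of Erd\H{o}s and Lov\'asz in the following form (see \cite{as}). Suppose that each of finitely many events has probability at most $\rho$ and is mutually independent of all but at most $a$ of the others. If $\mathrm{e}\rho(a+1)\le 1$, then with positive probability none of the events occurs.

\begin{lemma}\label{lem:regular}
There is an absolute constant $\Delta_0$ such that the following holds for all $\Delta\ge\Delta_0$ and $S\subseteq V(D)$. If $\deg_S(v)\le\Delta$ for every $v\in S$, then $D[S]$ has at most $\Delta^{3/4}|S|$ directed $t$-cycles.
\end{lemma}
\Proof Suppose that $D[S]$ has more. Repeatedly delete vertices that lie in fewer than $\Delta^{3/4}$ of the remaining directed $t$-cycles. This cannot destroy all of the cycles, so we reach a nonempty set $W$ with $\Delta^{3/4}\le\deg_W(v)\le\Delta$ for every $v\in W$.

Let $k=\lceil\Delta^{3/4}\rceil$. For each $v\in W$, choose $k$ directed $t$-cycles of $D[W]$ through $v$, and let $O_v$ be the set of successors of $v$ on these cycles. The cycles are edge-disjoint, so $|O_v|=k$. Each vertex $u$ belongs to $O_v$ for at most $\deg_W(u)\le\Delta$ vertices $v$. Also, for each directed $t$-cycle $C$ of $D[W]$, choose a set $O_C$ of three of its vertices.

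Let $X$ contain each vertex of $W$ independently with probability $\Delta^{-2/3}$. Each event $O_C\subseteq X$ has probability $\Delta^{-2}$. Each event $O_v\cap X=\emptyset$ has probability at most $\exp(-\Delta^{1/12})$, which is at most $\Delta^{-2}$ for large $\Delta$. Each of these events is determined by at most $k$ vertices, and each vertex is involved in at most $2\Delta$ of them. So each event is mutually independent of all but at most $2k\Delta\le 4\Delta^{7/4}$ others. For large $\Delta$, the local lemma gives a set $X$ for which none of the events occurs.

This set $X$ is nonempty, and each of its vertices has an out-neighbor in $X$. So $D[X]$ contains a directed cycle, and hence an induced directed cycle $C$. Since $D$ is $t$-chordal, $C$ has length $t$. But then $O_C\subseteq X$, a contradiction. \bbox

\Proofof{main3} Choose an integer $i_0\ge 0$ with $2^{i_0}\ge\Delta_0$ and $\sum_{i\ge i_0}2^{1-i/4}\le 1/2$. Let $n=|V(D)|$. Starting from $S=V(D)$, repeatedly delete from $S$ a vertex $v$ maximizing $\deg_S(v)$, as long as this maximum is at least $2^{i_0}$.

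Fix $i\ge i_0$, and consider the deletions made while the maximum lies in $[2^i,2^{i+1})$. Just before the first of them, $D[S]$ has at most $2^{3(i+1)/4}n$ directed $t$-cycles, by Lemma \ref{lem:regular}. Each such deletion destroys at least $2^i$ of these cycles, so there are at most $2^{1-i/4}n$ such deletions. Summing over $i$, we see that the final set $S$ has size at least $n/2$.

The digraph $D[S]$ has no $2^{i_0}$-fan, so $\dichi(D[S])\le 2^{i_0}$ by Lemma \ref{lem:fan}(a). Thus $D$ has an acyclic set of size at least $2^{-i_0-1}n$, and we may take $c=2^{-i_0-1}$. \bbox

\end{document}
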